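\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{bigtheo}{Theorem}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}

\title{Hasse invariants and families of supersingular quintic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Supersingular surface, quintic surface, Hasse invariant, Newton polygon, Picard number}
\subjclass[2020]{14J70 (primary), 14G17, 14C22, 14H10 (secondary)}

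\begin{document}

\begin{abstract}
De Jong asked whether one-parameter families of supersingular quintic surfaces exist in infinitely many characteristics. We show that they do: for every prime $p \equiv 2,3,4 \pmod 5$, there is a family of smooth quintic surfaces with two moduli, all of whose members have Picard number equal to their second Betti number. We also show that a smooth quintic surface with this property exists in every positive characteristic. The main step is to find all the supersingular surfaces of the form $F(x,y)=G(z,w)$, where $F$ and $G$ are binary quintics. They are detected by Hasse invariants attached to the eigenspaces of the cohomology of the curves $t^5=F(x,y)$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. The supersingular elliptic curves over $k$ are the zeros of the Hasse invariant. They exist for every $p$, but there are only finitely many, so they cannot move in a family.

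The situation is different for surfaces. A smooth projective surface $S$ over $k$ is called \emph{supersingular} if all the slopes of the Frobenius on $H^2_{\mathrm{cris}}(S)$ are equal to $1$. This holds when the Picard number $\rho(S)$ is equal to the Betti number $b_2(S)$, and the converse is expected. Supersingular K3 surfaces, for instance, move in families of dimension $9$ (see \cite{Ar}).

Among the surfaces in $\mathbb{P}^3$, the first ones of general type are the quintics. They have $b_2=53$ and $p_g=4$. Isolated supersingular examples come from Gauss sums: the Fermat quintic is supersingular when $-1$ is a power of $p$ modulo $5$ (\cite{SK}), and other equations with four monomials give examples under other congruences on $p$ (\cite{Sh}). De Jong asked the following question, which is recorded in \cite{UY}, Question 1.8: \emph{does there exist, for infinitely many primes $p$, a one-parameter family of supersingular quintic surfaces in characteristic $p$?} The family should of course have non-constant moduli. Our main result is that the answer is yes, and that one can even have two parameters.

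\begin{bigtheo}
Assume that $p \equiv 2,3$ or $4 \pmod 5$. There is a family of smooth quintic surfaces over a two-dimensional variety over $k$, in which each isomorphism class occurs only finitely many times, and all of whose geometric fibers have Picard number $53$. In particular, they are supersingular.
\end{bigtheo}

The surfaces we use have an equation
$$S_{F,G} : \quad F(x,y)=G(z,w),$$
where $F$ and $G$ are binary quintics without multiple roots. They depend on four moduli. The surface $S_{F,G}$ is dominated by $C_F \times C_G$, where $C_F$ is the plane curve $t^5=F(x,y)$. The group $\mu_5$ cuts the cohomology of $C_F$ into four eigenspaces of rank $3$, and we say that $F$ is \emph{basic} if each of them has only one slope. We will see that $S_{F,G}$ is supersingular exactly when $F$ and $G$ are basic.

If $p \equiv 2,3,4 \pmod 5$, the eigenspaces are so small that being basic is a single condition on $F$, namely the vanishing of a Hasse invariant. This is not the classical Hasse invariant of $C_F$, which is zero for all $F$. The form $x^5+y^5$ satisfies the condition, and so it lies on a curve of basic forms.

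If $p \equiv 1 \pmod 5$, the curve $C_F$ is never supersingular. Nevertheless the surface can be, because only the sum of a slope of $C_F$ and a slope of $C_G$ matters. Being basic is now the vanishing of two successive Hasse invariants, and we use the positivity of the Hodge bundle to find a common zero. Together with a direct computation for $p=5$, this gives our second result.

\begin{bigtheo}
For every prime $p$, there is a smooth quintic surface over $\Fbar_p$ with Picard number $53$.
\end{bigtheo}

These statements are proved in Theorem \ref{main} and Corollary \ref{every}. For $p \equiv 1 \pmod 5$, we also prove that only finitely many of the surfaces $S_{F,G}$ are supersingular. We do not know whether there are non-constant families of supersingular quintics of another shape for these primes, or for $p=5$.

\medskip

\textbf{Relation with earlier work.} Urbanik and Yang (\cite{UY}) give a partial answer to de Jong's question, which concerns a subclass of quintic surfaces. We do not use their methods. The description of $S_{F,G}$ by a product of curves is classical (\cite{Sa}, \cite{SK}), and the computation in characteristic $5$ is an application of Shioda's method for Delsarte surfaces (\cite{Sh}).

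The Jacobians of the curves $C_F$ are known to fill out a Shimura surface (\cite{dJN}; see also \cite{Mo}). Their Newton polygons were computed by Li, Mantovan, Pries and Tang (\cite{LMPT}), who used this family to produce supersingular curves of genus $6$. Our first two sections are close to their work, and could be recast in the language of Shimura varieties. We give direct proofs, which are valid for all $p \neq 5$. The new point is that these curves answer the question for surfaces.

The Hasse invariant for $p \not\equiv 1 \pmod 5$ is an instance of the $\mu$-ordinary invariant of Goldring and Nicole (\cite{GN}). We construct it from the Hodge and conjugate filtrations, replacing a division by $p$ with the inverse of an isomorphism, as in \cite{BH} and \cite{Bi}, section 1.2. The two invariants for $p \equiv 1 \pmod 5$ are of the kind considered by Ito (\cite{It}). The use of the Hodge bundle to force such invariants to vanish goes back to Raynaud and Oort (see \cite{Oo2}).

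\medskip

The paper has three sections. The first one constructs the Hasse invariants and relates them to slopes. The second one determines the dimension of the locus of basic forms. The third one passes from curves to surfaces, and ends with the case $p=5$.

\section{Hasse invariants}

\subsection{The eigenspaces} \label{setup}

Until section \ref{five}, we assume that $p \neq 5$. We write $\mu_5$ for the group of fifth roots of unity in $k$, and $e \in \{1,2,4\}$ for the order of $p$ modulo $5$. If $\mu_5$ acts on a module over $k$ or over $W(k)$, a subscript $j \in \mathbb{Z}/5\mathbb{Z}$ denotes the part where each $\zeta \in \mu_5$ acts by $\zeta^{-j}$ (or by its Teichm\"uller lift).

\begin{defi}
Let $B$ be a $k$-scheme. A \emph{$\mu_5$-family} over $B$ is a principally polarized abelian scheme $A \to B$ of dimension $6$, with an action of $\mu_5$ preserving the polarization, whose Hodge bundle $\omega$ satisfies $\operatorname{rank} \omega_j=j-1$ for $1 \leq j \leq 4$.
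\end{defi}

Let $A$ be a $\mu_5$-family, and let $\cH=H^1_{\mathrm{dR}}(A/B)$. The polarization gives a perfect pairing between $\cH_j$ and $\cH_{-j}$, for which $\omega_j^\bot=\omega_{-j}$. Hence $\cH_0=0$, and the other $\cH_j$ have rank $3$. The Frobenius and the Verschiebung give maps
$$\varphi_j : \cH_j^{(p)} \to \cH_{pj}, \qquad V_j : \cH_{pj} \to \cH_j^{(p)}.$$
We will use their standard properties (see \cite{Od}, or \cite{Bi}, section 1.1). The maps $\varphi$ and $V$ are adjoint, one has
$$\operatorname{Ker} \varphi_j=\operatorname{Im} V_j=\omega_j^{(p)},$$
and $\cC_{pj}:=\operatorname{Im} \varphi_j=\operatorname{Ker} V_j$ is a subbundle of $\cH_{pj}$. The $\cC_j$ form the conjugate filtration, and satisfy $\cC_j^\bot=\cC_{-j}$. Note that $\varphi_1$ and $V_4$ are isomorphisms.

We set $\cL=\omega_2$. This is an invertible sheaf, and $\cH_3/\omega_3 \simeq \cL^{-1}$.

\begin{lemm} \label{torsion}
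The sheaves $\det \cH_j$ and $\det \omega \otimes \cL^{-2}$ are torsion in $\operatorname{Pic}(B)$.
\end{lemm}

\begin{proof}
The bundle $\cH_{pj}$ is an extension of $\omega_j^{(p)}$ by $(\cH_j/\omega_j)^{(p)}$. Thus $\det \cH_{pj} \simeq (\det \cH_j)^p$, and $(\det \cH_j)^{p^e-1}$ is trivial. For the second claim, we have $\omega_1=0$, $\omega_2=\cL$, $\det \omega_3 \simeq \det \cH_3 \otimes \cL$ and $\omega_4=\cH_4$.
\end{proof}

Let $b \in B(k)$, and let $M=H^1_{\mathrm{cris}}(A_b/W(k))$. Its reduction modulo $p$ is the fiber of $\cH$ at $b$. The Frobenius $\varphi$ sends $M_j$ to $M_{pj}$, and for $1 \leq j \leq 4$ the cokernel is a $k$-vector space of dimension $j-1$. We define the \emph{slopes of $M_j$} to be the slopes of the semilinear operator $\varphi^e$ on $M_j$, divided by $e$. Then $M_j$ and $M_{pj}$ have the same slopes, and the slopes of $M_{-j}$ are obtained from those of $M_j$ by $s \mapsto 1-s$.

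We will use two facts about an injective operator on a free $W(k)$-module of finite rank which is semilinear for a positive power of the Frobenius. The product of each slope with its multiplicity is an integer, and the slope $0$ occurs if and only if the operator is not nilpotent modulo $p$.

\begin{defi}
The point $b$ is \emph{basic} if each of $M_1,\dots,M_4$ has only one slope.
\end{defi}

\subsection{The case $p \not\equiv 1 \pmod 5$} \label{inert}

Here $e$ is even. Let $r=p^{e/2}$, so that $r \equiv -1 \pmod 5$. We define maps $\psi_j : \cH_j^{(p)} \to \cH_{pj}$ by
$$\psi_j=\varphi_j \quad (j \neq 4), \qquad \psi_4=V_4^{-1}.$$
At a point of $B$, they are the reductions of the operator $\psi$ on $M$ which is equal to $\varphi$ on $M_j$ for $j \neq 4$, and to $p^{-1}\varphi$ on $M_4$. The maps $\psi_1$ and $\psi_4$ are isomorphisms. Since $\varphi$ and $V$ are adjoint, they respect the pairings.

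For $j=2,3$, composing $e/2$ of these maps gives
$$\Psi_j : \cH_j^{(r)} \to \cH_{-j}.$$
If $e=2$, this is $\varphi_j$. If $e=4$, then $pj \in \{1,4\}$, and $\Psi_j$ is $\varphi_j^{(p)}$ followed by the isomorphism $\psi_{pj}$. In both cases the kernel of $\Psi_j$ is $\omega_j^{(r)}$, and its image is a subbundle $\cD_{-j}$ of $\cH_{-j}$. Moreover,
\begin{equation} \label{D}
\cD_2 \simeq (\cH_3/\omega_3)^{(r)} \simeq \cL^{-r}, \qquad \cD_3=\cD_2^\bot.
\end{equation}

\begin{defi}
The Hasse invariant $h \in H^0(B,\cL^{r^2-1})$ is the section given by the map
$$(\cH_3/\omega_3)^{(r^2)} \to \cH_3/\omega_3$$
induced by $\Psi_2 \circ \Psi_3^{(r)}$.
\end{defi}

\begin{prop} \label{hinert}
Let $b \in B(k)$. The following are equivalent: $h(b)=0$; the point $b$ is basic; all the slopes of $A_b$ are equal to $1/2$.
\end{prop}

\begin{proof}
The modules $M_3$ and $M_2=M_{3r}$ have the same slopes and are dual to each other. Their slopes are therefore $s,1/2,1-s$ for some $s \leq 1/2$. If $e=4$, then $M_1$ and $M_4$ have these slopes too. If $e=2$, then $p^{-1}\varphi^2$ is bijective on $M_1$ and on $M_4$, so their slopes are $1/2$. Each of the last two conditions is thus equivalent to $s=1/2$.

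Consider the operator $\psi^e=p^{1-e/2}\varphi^e$ on $M_3$. Its slopes are $\theta,1,2-\theta$, where $\theta=es+1-e/2 \leq 1$. As it preserves $M_3$, we have $\theta \geq 0$. If $\theta<1$, then $\theta$ has multiplicity one, so it is an integer and $\theta=0$. Hence $s=1/2$ if and only if $\psi^e$ is nilpotent on $M_3/pM_3$. This operator kills the plane $\omega_3$, so it is nilpotent if and only if it is zero on the quotient by this plane. This is the condition $h(b)=0$.
\end{proof}

\subsection{The case $p \equiv 1 \pmod 5$} \label{split}

Now $\varphi_2$ maps $\cH_2^{(p)}$ to $\cH_2$. Its kernel is the line $\cL^{(p)}$, and its image is the plane $\cC_2$.

\begin{defi}
The first Hasse invariant $h_1 \in H^0(B,\cL^{p-1})$ is given by the natural map $\cL \to \cH_2/\cC_2 \simeq \cL^p$. On its zero scheme $B_1$ we have $\cL \subset \cC_2$, and we set $\cN=\cC_2/\cL$. The second Hasse invariant $h_2 \in H^0(B_1,\cN^{1-p})$ is given by the map $\cN^{(p)} \to \cN$ induced by $\varphi_2$.
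\end{defi}

\noindent The filtration $\cL \subset \cC_2 \subset \cH_2$ on $B_1$ shows that
\begin{equation} \label{N}
\cN \simeq \det \cH_2 \otimes \cL^{-p-1}.
\end{equation}

\begin{prop} \label{hsplit}
Let $b \in B(k)$. The following are equivalent: $h_1(b)=0$ and $h_2(b)=0$; the point $b$ is basic; all the slopes of $M_2$ are equal to $1/3$.
\end{prop}

\begin{proof}
The slopes of $M_1$ are $0$, those of $M_4$ are $1$, and $M_3$ is dual to $M_2$. The three slopes of $M_2$ are non-negative with sum $1$. So the last two conditions are equivalent. A positive slope, counted with its multiplicity, contributes at least $1$ to this sum. The two conditions therefore hold if and only if $0$ is not a slope of $M_2$, that is, if and only if $\varphi$ is nilpotent on $M_2/pM_2$.

If $h_1(b) \neq 0$, this operator is injective on its image, so it is not nilpotent. If $h_1(b)=0$, it preserves the filtration $\cL \subset \cC_2 \subset \cH_2$ and is zero on $\cL$ and on $\cH_2/\cC_2$. It is then nilpotent if and only if $h_2(b)=0$.
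\end{proof}

\section{Basic binary quintics}

\subsection{A complete family of Jacobians}

Let $F(x,y)$ be a separable binary quintic over $k$, that is, one with five distinct roots in $\mathbb{P}^1$. The plane curve
$$C_F : \quad t^5=F(x,y)$$
is smooth of genus $6$, and $\mu_5$ acts on it by $t \mapsto \zeta t$. Its regular differentials have the basis
\begin{equation} \label{forms}
x^a y^b t^c \, \frac{x\,dy-y\,dx}{t^4}, \qquad a,b,c \geq 0, \quad a+b+c=2.
\end{equation}
This form lies in the eigenspace of index $j=4-c$, which therefore has dimension $j-1$. Thus the Jacobian $J_F$ of $C_F$ is a $\mu_5$-family over $k$. We say that $F$ is \emph{basic} if $J_F$ is. This depends only on the orbit of $F$ under $\mathrm{GL}_2(k)$.

Let $\cP \subset \mathbb{A}^2$ be the open set where $0,1,u,v$ are distinct, and let
$$F_{u,v}=xy(x-y)(x-uy)(x-vy).$$
The surface $\cP$ is the moduli space $M_{0,5}$ of five ordered points on a line. Each orbit of separable quintics contains $F_{u,v}$ for at least one and at most $120$ points $(u,v)$ of $\cP$. The Jacobians of these forms give a $\mu_5$-family over $\cP$. We need to compactify it.

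\begin{prop} \label{complete}
There exist a smooth connected projective surface $B$, a $\mu_5$-family $A$ over $B$, a dense open subset $B^\circ$ of $B$ and a surjective morphism $B^\circ \to \cP$ with the following properties.
\begin{enumerate}
\item If $b \in B^\circ(k)$ lies over $(u,v)$, then $A_b$ is isomorphic to $J_{F_{u,v}}$ with its action of $\mu_5$.
\item If $b \notin B^\circ(k)$, then $M_2$ has a direct summand of rank one stable under $\varphi^e$.
\item There is a morphism $\tau$ from $B$ onto a projective surface, such that a positive power of $\cL$ is the pullback of an ample sheaf. If $\Gamma \subset B$ is an irreducible curve and $\Gamma \cap B^\circ$ has infinite image in $\cP$, then $\cL \cdot \Gamma>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the stack of admissible $\mu_5$-covers of stable five-pointed curves of genus $0$, with the same local monodromy at the five points as $C_F \to \mathbb{P}^1$. Since $p \neq 5$, it is a proper Deligne--Mumford stack, whose coarse space is finite and surjective over $\overline{M}_{0,5}$ (\cite{ACV}). It admits a finite surjective morphism from a scheme, which is then projective. Let $B$ be a desingularization of a component of this scheme dominating $\overline{M}_{0,5}$, and let $B^\circ$ be the preimage of $M_{0,5}$.

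A node of a stable five-pointed curve of genus $0$ separates two of the marked points from the three others. The five local monodromies are equal and $2 \not\equiv 0 \pmod 5$, so the cover is totally ramified over each node. It therefore has the same dual graph as its base, and is of compact type. The Jacobians of the covers thus form a principally polarized abelian scheme $A$ over $B$. It satisfies (1), and it is a $\mu_5$-family because $B$ is connected.

If $b \notin B^\circ$, the base curve has a component carrying exactly two marked points and one node. Its preimage is a $\mu_5$-cover of $\mathbb{P}^1$ with three branch points. This cover has genus $2$, and each non-trivial character of $\mu_5$ occurs once in its first cohomology group. Its Jacobian is a $\mu_5$-stable direct factor of $A_b$, which gives (2).

Let $\tau$ be the map from $B$ onto its image in the coarse moduli space of principally polarized abelian varieties. A power of $\det \omega$ descends to an ample sheaf on that space (\cite{FC}, chapter V). By Lemma \ref{torsion}, a power of $\cL$ is the pullback of an ample sheaf. By Torelli's theorem, the polarized Jacobian determines the curve. A curve of genus $6$ has only finitely many automorphisms, so it is isomorphic to $C_F$ for only finitely many orbits of $F$. The map from $\cP$ to the moduli space has therefore finite fibers, and (3) follows.
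\end{proof}

\subsection{The dimension of the basic locus}

Let $Z \subset \cP$ be the set of basic points. By Propositions \ref{hinert} and \ref{hsplit} it is closed, it is defined over $\Fbar_p$, and its formation commutes with extension of $k$. We first recall why the Fermat curve gives a point of $Z$ (see \cite{SK}).

\begin{lemm} \label{fermat}
If $p \not\equiv 1 \pmod 5$, the form $x^5+y^5$ is basic.
\end{lemm}

\begin{proof}
The group $\mu_5^3$ acts on the curve, and acts on the form \eqref{forms} by the character $(a+1,b+1,c+1)$. These six characters and their inverses are distinct modulo $5$. Hence $M$ is a sum of twelve eigenspaces $M_\chi$ of rank one. The map $\varphi^{e/2}$ sends $M_\chi$ to its dual $M_{\chi^{-1}}$. The slope $s$ of $M_\chi$ thus satisfies $s=1-s$.
\end{proof}

\begin{theo} \label{locus}
The set $Z$ is not empty. It has pure dimension $1$ if $p \not\equiv 1 \pmod 5$, and it is finite if $p \equiv 1 \pmod 5$.
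\end{theo}

\begin{proof}
Assume first that $p \not\equiv 1 \pmod 5$. Then $Z$ is the zero set of the section $h$ on the surface $\cP$, and it is not empty by Lemma \ref{fermat}. It remains to see that $h$ is not identically zero.

Suppose that it is. Then $h$ is also zero on the surface $B$ of Proposition \ref{complete}. Let $\Sigma \subset B$ be the closed set where the two lines $\cL$ and $\cD_2$ of $\cH_2$ coincide. By \eqref{D}, the sheaf $\cL^{r+1}$ is trivial on $\Sigma$, so $\tau(\Sigma)$ is finite. Choose a hyperplane section of $\tau(B)$ avoiding this finite set, and an irreducible curve in $B$ mapping onto one of its components. Let $\Gamma$ be the normalization of this curve, and let $d>0$ be the degree of $\cL$ on $\Gamma$.

On $\Gamma$, the sum $\cL \oplus \cD_2$ is a subbundle of rank $2$ of $\cH_2$. Its orthogonal $\omega_3 \cap \cD_3$ is a line subbundle of $\cH_3$, dual to $\cH_2/(\cL \oplus \cD_2)$. By Lemma \ref{torsion} and \eqref{D}, it has degree $(1-r)d$. On the other hand, the kernel of $\Psi_2$ is $\cL^{(r)}$, so $\Psi_2$ embeds $\cD_2^{(r)}$ as a subbundle of $\cD_3$. The vanishing of $h$ says that the image lies in $\omega_3$. Thus $\cD_2^{(r)} \simeq \omega_3 \cap \cD_3$, which gives
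$$-r^2d=(1-r)d.$$
This is impossible since $d>0$.

Assume now that $p \equiv 1 \pmod 5$. There is an irreducible curve $\Gamma \subset B$ on which $h_1$ vanishes and such that $\cL \cdot \Gamma>0$. This is clear if $h_1=0$, and otherwise it follows from
$$\cL \cdot \operatorname{div}(h_1)=(p-1)\,(\cL \cdot \cL)>0.$$
By \eqref{N} and Lemma \ref{torsion}, the sheaf $\cN^{1-p}$ has degree $(p^2-1)(\cL \cdot \Gamma)>0$ on $\Gamma$. Hence $h_2$ vanishes at some point $b$ of $\Gamma$. By Proposition \ref{hsplit}, this point is basic and the slopes of $M_2$ are $1/3$. A stable summand of rank one would have an integral slope, so $b \in B^\circ$ by Proposition \ref{complete} (2). Its image in $\cP$ belongs to $Z$.

If $Z$ were infinite, Proposition \ref{complete} would give an irreducible curve $\Gamma \subset B$ with $d=\cL \cdot \Gamma>0$, on which both $h_1$ and $h_2$ vanish. On this curve, the isomorphism $(\cH_2/\cL)^{(p)} \simeq \cC_2$ given by $\varphi_2$ sends the line subbundle $\cN^{(p)}$ into $\cL$, hence onto it. By \eqref{N} we get $-p(p+1)d=d$, a contradiction.
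\end{proof}

\begin{rema}
For $p \equiv 4 \pmod 5$, the equation of $Z$ is easy to write down. The operator $V^2$ sends $\cH_2$ to the line $\omega_2$, and $F$ is basic if and only if this operator is nilpotent, that is, if and only if the square of the Cartier operator kills $dx/t^2$ (we set $y=1$). Since $t^{-2}=t^{-2p^2}F(x,1)^{2(p^2-1)/5}$, this means that the coefficient of $x^{p^2-1}$ in $F(x,1)^{2(p^2-1)/5}$ is zero.
\end{rema}

\section{Supersingular quintic surfaces}

\subsection{From curves to surfaces}

We begin with a well-known consequence of Tate's theorem, valid for all $p$.

\begin{lemm} \label{tate}
Let $S$ be a smooth projective supersingular surface over $\Fbar_p$. If there is a dominant rational map from a product of two curves to $S$, then $\rho(S)=b_2(S)$.
\end{lemm}

\begin{proof}
Choose a model over a finite field $\mathbb{F}_q$. The characteristic polynomial of the Frobenius on $H^2(S)$ has integer coefficients, and it is the same in crystalline and in $\ell$-adic cohomology (\cite{KM}). By assumption, all its roots $\alpha$ have the same $p$-adic valuation as $q$. The numbers $\alpha/q$ are then algebraic integers, all of whose conjugates have absolute value $1$. They are roots of unity, and we may enlarge $\mathbb{F}_q$ so that they are equal to $1$. The Tate conjecture holds for a product of curves (\cite{Ta1}), hence for any surface that it dominates (\cite{Ta2}, section 5). It gives $\rho(S)=b_2(S)$.
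\end{proof}

Let $F$ and $G$ be separable binary quintics over $k$. As $p \neq 5$, the two partial derivatives of $F$ have no common zero other than the origin, and similarly for $G$. The quintic surface $S_{F,G} \subset \mathbb{P}^3$ with equation $F(x,y)=G(z,w)$ is therefore smooth.

\begin{prop} \label{criterion}
The following are equivalent.
\begin{enumerate}
\item The surface $S_{F,G}$ is supersingular.
\item The forms $F$ and $G$ are basic.
\item The Picard number of $S_{F,G}$ is $53$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $S=S_{F,G}$, and consider the rational map from $C_F \times C_G$ to $S$ given by
$$\big((x:y:t),(z:w:t')\big) \longmapsto (t'x:t'y:tz:tw).$$
It is invariant under the diagonal action of $\mu_5$. It is dominant, since a point of $S$ with $F(x,y) \neq 0$ is reached by taking $t=t'$ to be a fifth root of $F(x,y)$. Its base scheme is given by $t=t'=0$ and consists of $25$ reduced points. Blowing them up, we obtain a smooth surface $Y$ with an action of $\mu_5$, and an invariant surjective morphism $\pi : Y \to S$.

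Let $H^*$ denote either rational crystalline cohomology or $\ell$-adic cohomology, for some $\ell \neq p$. The space $H^2(Y)^{\mu_5}$ is the direct sum of
$$T=\big(H^1(C_F) \otimes H^1(C_G)\big)^{\mu_5}$$
and of the span of $27$ independent divisor classes, those of the two fibers and of the $25$ exceptional curves. The space $T$ has dimension $4 \cdot 3 \cdot 3=36$, so $H^2(Y)^{\mu_5}$ has dimension $63$.

The divisors $t=0$ and $t'=0$ of $C_F \times C_G$ have five components each. Their strict transforms are ten disjoint $\mu_5$-stable curves in $Y$, of self-intersection $-5$, and $\pi$ contracts them. Their classes are therefore independent, and span a non-degenerate subspace orthogonal to $\pi^*H^2(S)$. The map $\pi^*$ is injective and $b_2(S)=53$. By comparing dimensions, we find that $H^2(Y)^{\mu_5}$ is also the direct sum of $\pi^*H^2(S)$ and of the span of these ten classes.

Divisor classes have slope $1$. Thus $S$ is supersingular if and only if all the slopes of
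$$T=\bigoplus_{j=1}^4 M_j(F) \otimes M_{-j}(G)[1/p]$$
are equal to $1$, where $M(F)$ and $M(G)$ are the modules of section \ref{setup} for the two Jacobians. The slopes of the $j$-th summand are all the sums of a slope of $M_j(F)$ and a slope of $M_{-j}(G)$. The average slope of $M_j(F)$ is determined by the ranks of the $\omega_i$, so it does not depend on $F$. By duality, the average slopes of $M_j(F)$ and $M_{-j}(G)$ add up to $1$. All the sums are therefore equal to $1$ if and only if both modules have only one slope. This proves that (1) and (2) are equivalent.

It is clear that (3) implies (1). Assume (1) and (2). If $p \not\equiv 1 \pmod 5$, all the slopes of $J_F$ and $J_G$ are $1/2$ by Proposition \ref{hinert}. Both are then isogenous to $E^6$, where $E$ is a supersingular elliptic curve (\cite{Oo1}, Theorem 4.2). The group $\operatorname{Hom}(J_F,J_G)$ has rank $144$, which is the dimension of $H^1(C_F) \otimes H^1(C_G)$. Hence $H^2(Y)$ is spanned by divisor classes, and so is $H^2(S)=\pi_*H^2(Y)$. If $p \equiv 1 \pmod 5$, the set $Z$ is finite by Theorem \ref{locus}, so we may assume that $F$ and $G$ are defined over $\Fbar_p$. We conclude by Lemma \ref{tate}.
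\end{proof}

\begin{rema}
If $p \equiv 1 \pmod 5$ and $F$ is basic, the slopes of $J_F$ are $0$, $1/3$, $2/3$ and $1$, each with multiplicity $3$. In this case the Jacobians have no supersingular factor, although the surface is supersingular.
\end{rema}

\subsection{The number of moduli}

To answer de Jong's question, we still have to check that the surface varies with $F$ and $G$.

\begin{lemm} \label{finite}
Let $S$ be a smooth quintic surface. There are only finitely many pairs of $\mathrm{GL}_2(k)$-orbits of separable forms $(F,G)$ such that $S \simeq S_{F,G}$.
\end{lemm}

\begin{proof}
The canonical sheaf of a smooth quintic surface is $\mathcal{O}(1)$, so any isomorphism $S \simeq S_{F,G}$ is linear. Let $\zeta \in \mu_5$ be different from $1$. The isomorphism carries $(x:y:z:w) \mapsto (x:y:\zeta z:\zeta w)$ to a linear automorphism of $S$. The fixed points of this automorphism in $\mathbb{P}^3$ form two lines, which meet $S$ in the roots of $F$ and in the roots of $G$. So the automorphism determines the orbits of $F$ and $G$, up to their order. The group of linear automorphisms of a smooth quintic surface is finite (\cite{MM}), and the result follows.
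\end{proof}

\begin{theo} \label{main}
Assume that $p \neq 5$, and consider the family of smooth quintic surfaces
$$F_{u,v}(x,y)=F_{u',v'}(z,w)$$
over $\cP \times \cP$. Each isomorphism class occurs only finitely many times in it. A geometric fiber is supersingular if and only if it lies over $Z \times Z$, and its Picard number is then $53$. The set $Z \times Z$ is not empty. It has pure dimension $2$ if $p \equiv 2,3,4 \pmod 5$, and it is finite if $p \equiv 1 \pmod 5$.
\end{theo}

\begin{proof}
The first claim is Lemma \ref{finite}. The second one is Proposition \ref{criterion}, applied over any algebraically closed extension of $k$. The remaining ones are Theorem \ref{locus}.
\end{proof}

\noindent Restricting the family to an irreducible component of $Z \times Z$ gives the first theorem of the introduction.

\subsection{Characteristic five} \label{five}

In characteristic $5$ we use another surface, and follow the method of \cite{Sh}. Indices are taken modulo $4$, and $\langle x \rangle$ denotes the fractional part of $x$.

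\begin{prop} \label{klein}
The surface $K$ over $\Fbar_5$ with equation
$$x_0^4x_1+x_1^4x_2+x_2^4x_3+x_3^4x_0=0$$
is smooth, and its Picard number is $53$.
\end{prop}

\begin{proof}
At a singular point we have $4x_i^3x_{i+1}+x_{i-1}^4=0$ for all $i$. If one coordinate is zero, then all of them are. Otherwise, the monomials $u_i=x_i^4x_{i+1}$ are non-zero and satisfy $4u_i+u_{i-1}=0$. They are then equal, so their sum is not zero. Thus $K$ is smooth.

Let $\mathbb{T}=\mathbb{G}_m^4/\mathbb{G}_m \subset \mathbb{P}^3$. Its characters are the vectors $a \in \mathbb{Z}^4$ with sum zero. The endomorphism $f : (x_i) \mapsto (u_i)$ of $\mathbb{T}$ acts on them by $a \mapsto (4a_i+a_{i-1})_i$, with determinant $(4^4-1)/5=51$. There is therefore an isogeny $g$ of $\mathbb{T}$ such that $fg=gf$ is the $51$-st power map. It gives a dominant rational map to $K$ from the Fermat surface $X$ of degree $51$. This map is invariant under the subgroup $\Delta=\operatorname{Ker} g$ of $\mathbb{T}[51]$. Resolving it by blowing up $\Delta$-orbits of points, we see that $H^2(K,\overline{\mathbb{Q}}_\ell)$ embeds in the sum of $H^2(X,\overline{\mathbb{Q}}_\ell)^\Delta$ and a space spanned by divisor classes.

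We recall the cohomology of $X$ (see \cite{SK}). Its primitive part is a sum of eigenlines for $\mathbb{T}[51]$, one for each $a \in (\mathbb{Z}/51\mathbb{Z})^4$ with sum zero and with no zero entry. Over a large finite field $\mathbb{F}_q$, the Frobenius acts on this line by a Jacobi sum. Let $N$ be the subgroup of $(\mathbb{Z}/51\mathbb{Z})^\times$ generated by $5$. By Stickelberger's theorem, the valuation of the Jacobi sum at a place above $5$, normalized by $v(q)=1$, is
\begin{equation} \label{stick}
\frac{1}{|N|} \sum_{n \in N} \sum_{i=0}^3 \left\langle \frac{nca_i}{51} \right\rangle -1,
\end{equation}
where $c$ is a unit modulo $51$ depending on the place.

A character $a$ which is trivial on $\Delta$ is in the image of $g^*$, so it is killed by $f^*$ modulo $51$. In particular $a_0=-4a_1$ and $a_2=-4a_3$. Now $5^{12} \equiv 4 \pmod{51}$, so $4 \in N$. Since $\langle x \rangle+\langle -x \rangle=1$ for $x \notin \mathbb{Z}$, each of the pairs $(a_0,a_1)$ and $(a_2,a_3)$ contributes $1$ to the average in \eqref{stick}. The valuation is thus equal to $1$, and $K$ is supersingular by \cite{KM}. Finally, $X$ is dominated by a product of two Fermat curves (\cite{SK}), and Lemma \ref{tate} applies.
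\end{proof}

\begin{coro} \label{every}
For every prime $p$, there is a smooth quintic surface over $\Fbar_p$ with Picard number $53$.
\end{coro}

\begin{proof}
Use Theorem \ref{main} if $p \neq 5$, and Proposition \ref{klein} if $p=5$.
\end{proof}

\end{document}
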